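# Logarithmic tail of pulsed transmission through a localized 3D slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the self-consistent equations of Anderson localization asymptotically for a thick open three-dimensional (3D) slab, keeping the full position and frequency dependence of the diffusivity. The transmitted pulse decays as $\ln t/t^2$, rather than as the power law $t^{-1.85}$ inferred from numerical solutions. We obtain the amplitudes of the transmitted and reflected tails, the parameter-free function that cuts both off, the smallest leakage rate, and the mean delay in transmission.

---

A short pulse that has crossed a strongly scattering sample acquires a long tail, whose shape is a signature of Anderson localization. For open 3D samples the standard description is the self-consistent theory of Vollhardt and Wölfle [1] with a position-dependent diffusivity [2–4]. It is used to interpret experiments with ultrasound [5] and microwaves [6]. Skipetrov and van Tiggelen [7] solved it numerically for a slab much thicker than the localization length $\xi$. They found a transmission $T(t)\sim t^{-1.85}$ and a leakage threshold $\alpha^*\approx(D_B/\xi^2)e^{-L/\xi}$, with an edge exponent close to $0.5$. For a half-space they obtained the reflection $R(t)\sim t^{-2}$, a law known in one dimension and in waveguides [8] and later seen in simulations [9]. Subsequent analytic treatments of the slab replaced the diffusivity by an ansatz or by its infinite-medium value [6,10], or dropped its frequency dependence [11]. To our knowledge, the transmission tail has not been derived.

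In this Letter we derive it, with error estimates, and find that $1.85$ is not an asymptotic exponent. The main idea is to trade the diffusivity for a Schrödinger potential. At low frequency the diffusivity in the interior changes by many orders of magnitude, but this potential hardly changes. It can be treated perturbatively, which leaves a single nonlinear equation that is solvable by quadrature.

We use the model of Ref. [7] for a slab $0<z<L$. With $s=-i\Omega$ and transverse momentum $q$, it reads

$$[s+q^2{\cal D}-\partial_z{\cal D}\partial_z]\,C_q(z,z')=\delta(z-z'),\tag{1}$$

$$\frac1{{\cal D}(z,s)}=\frac1{D_B}+\frac6{k^2\ell}\int_0^{1/3\ell}q\,dq\,C_q(z,z),\tag{2}$$

with $C_q\mp z_0({\cal D}/D_B)\partial_zC_q=0$ at $z=0,L$. Here $k$ is the wavenumber, $\ell$ the mean free path and $D_B$ the bare diffusivity. For $k\ell<1$ one has $\xi=6\ell(k\ell)^2/[1-(k\ell)^4]$. The outgoing fluxes are $\hat T(s)=D_BC_0(L,\ell)/z_0$ and $\hat R(s)=D_BC_0(0,\ell)/z_0$. Their inverse Laplace transforms $T(t)$ and $R(t)$ are taken along a contour ${\cal C}$ that surrounds the negative axis. The leakage function is $P_T(\alpha)=-\pi^{-1}{\rm Im}\,\hat T(-\alpha+i0)$.

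Our results involve the total transmission $T_0=\hat T(0)$ and the quantities

$$t_\xi=\frac{\xi^2}{D_B},\quad \chi=\frac{1+(k\ell)^4}{1-(k\ell)^4},\quad \alpha_c=\frac{{\cal D}(L/2,0)}{\xi^2},\quad \ell_e=z_0+\int_0^\ell\frac{D_B\,dz}{{\cal D}(z,0)}.$$

Fix $k\ell<1$, $z_0>0$ and $\delta>0$, and let $L\to\infty$. Then $T_0$ and $\alpha_ct_\xi$ are both of order $e^{-L/\xi}$. Uniformly for $\delta L^2/D_B\le t\le1/(\delta\alpha_c)$,

$$T(t)=T_0\,\frac{\chi t_\xi}{2}\,\frac{\ln(t/t_\xi)}{t^2}\,[F(\alpha_ct)+o(1)],\tag{3}$$

$$R(t)=\frac{\ell_e}{\xi}\,\frac{t_\xi}{2t^2}\,[F(\alpha_ct)+o(1)].\tag{4}$$

The cutoff function contains no parameter:

$$F(\theta)=-\theta^2\int_{\cal C}\frac{d\sigma}{2\pi i}\,e^{\sigma\theta}E(\sigma),\qquad F(0^+)=1.\tag{5}$$

Here $E(\sigma)$ is the analytic continuation of the function given, for $0<\gamma<1$, by

$$\begin{gathered}\sigma=\gamma e^{J(\gamma)},\qquad E=e^{J(\gamma)}[1-\gamma J(\gamma)],\\ J(\gamma)=2\int_0^\infty\!du\left\{[1-\gamma\kappa(u)]^{-1/2}-1\right\},\qquad \kappa(u)=\frac{2\ln\cosh u}{\sinh^2u}.\end{gathered}\tag{6}$$

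The leakage function vanishes below

$$\alpha^*=[c^*+o(1)]\,\alpha_c,\qquad c^*=\max_{x>0}\,xe^{J(-x)}.\tag{7}$$

For each sufficiently large $L$ it starts as a positive multiple of $(\alpha-\alpha^*)^{1/2}$, and $T(t)\propto t^{-3/2}e^{-\alpha^*t}$ as $t\to\infty$. A hand quadrature, not used below, gives $c^*\approx0.45$. Finally, the mean delay in transmission is

$$\frac1{T_0}\int_0^\infty t\,T(t)\,dt=\frac{\chi L^2}{4D_B}\,[1+O(\xi/L)].\tag{8}$$

Equation (3) suggests the origin of the exponent found in Ref. [7]. Between $t=L^2/\pi^2D_B$ and $t=t_\xi e^{L/\xi}$, the mean logarithmic slope of $\ln(t/t_\xi)/t^2$ is $-1.81$, $-1.84$ and $-1.86$ for the three thicknesses $L/\xi=10$, $12$ and $14$ used there. This comparison is only indicative, since we do not evaluate the $o(1)$ term at those sizes.

To prove Eqs. (3)–(8) we set $\xi=D_B=1$ and write $d={\cal D}$, $w=1/d$ and $\tilde z=\min(z,L-z)$. Let $Q=1/3\ell$, $\lambda=6/k^2\ell$, $\chi_q=\sqrt{1+q^2}$ and $\langle\cdots\rangle=\lambda\int_0^Qq\,dq\cdots$. Then $\chi_Q=\chi$, $\lambda(\chi-1)=2$, and Eq. (2) becomes

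$$w={\cal S}[w]\equiv1+\langle C_q(z,z)\rangle,\qquad\text{with}\quad\langle1\rangle=\chi+1,\quad\langle1/2\chi_q\rangle=1.\tag{9}$$

We put $m=s+m_0$, where $m_0=(\delta_0+\delta_L)/z_0$ and $\delta_0,\delta_L$ are delta functions at the faces. A subscript $0$ on the diffusivity and related quantities means $s=0$, and $d_c=d_0(L/2)$. Constants implied by $O$, $\lesssim$ and $\asymp$ are independent of $L$.

We begin with existence and causality, using monotone iteration [12]. For $s\ge0$, $C_q(z,z)$ is the maximum over $u$ of

$$2u(z)-\int[d\,(u'^2+q^2u^2)+mu^2].$$

Hence ${\cal S}$ increases with $w$, decreases with $s$, and obeys ${\cal S}[aw]\le a{\cal S}[w]-(a-1)$ for $a\ge1$. Taking $a=\max(w_1/w_2)$ gives a comparison rule: if $w_1\le{\cal S}[w_1]$ and $w_2={\cal S}[w_2]$, then $w_1\le w_2$. Moreover,

$$C_q(z,z)\le z_0+\int_0^zw,\qquad|\partial_zC_q(z,z)|\le w.\tag{10}$$

The first bound is the Cauchy–Schwarz inequality. The second follows by writing $C_q$ as the product of an increasing and a decreasing solution, divided by their Wronskian. By Gronwall's inequality, the iterates starting from $w=1$ increase to a solution. This solution is unique, even about $L/2$, and decreasing in $s$. It obeys $|w'|\le(\chi+1)w$ and $w(0)\le1+(\chi+1)z_0$.

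Now let $\vartheta=\arg s\in(0,\pi)$. If $\arg d\in[0,\vartheta]$, the sesquilinear form of Eq. (1) takes values in that sector. Evaluating it on $C_q(\cdot,z)$ shows that $\arg C_q(z,z)\in[-\vartheta,0]$. Each iterate is therefore analytic off the negative axis, positive on the positive axis, and has ${\rm Im}\,w\le0$ for ${\rm Im}\,s>0$. Such a function is a Stieltjes function, that is, a nonnegative constant plus a positive superposition of the functions $1/(s+\alpha)$ with $\alpha\ge0$ [13]. It follows that

$$\cos(\vartheta/2)\,w(z,|s|)\le|w(z,s)|\le w(z,|s|)/\cos(\vartheta/2).\tag{11}$$

By Vitali's theorem the iterates converge to a solution in the whole cut plane. In any fixed sector $|\arg s|\le\vartheta_0<\pi$ this solution obeys Eq. (11) and is continuous at $s=0$. The real part of the form, after rotation by $e^{-i\vartheta/2}$, dominates a multiple of the stationary form. Thus $|\hat T|$ and $|\hat R|$ are $O(1)$ in the sector.

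We now change variables. Put $\varphi=\sqrt d$ and define $H=-\partial_z^2+V$ by the bilinear form $\int\{d\,[(\psi/\varphi)']^2+m(\psi/\varphi)^2\}$. In the interior $V=\varphi''/\varphi+s/\varphi^2$, and $V$ includes delta functions at the faces. With $g_q[V]=(H+q^2)^{-1}$ we have $C_q=g_q[V](z,z')/\varphi(z)\varphi(z')$, and Eqs. (1) and (2) become

$$H\varphi=m/\varphi,\qquad\varphi^2+h[V]=1,\qquad h[V](z)=\langle g_q[V](z,z)\rangle.\tag{12}$$

We omit the index when $q=0$, and write $g=g[V_0]$. The Wronskian relation gives, for $z<z'$,

$$g(z,z')=\sqrt{g(z,z)g(z',z')}\,\exp\left[-\int_z^{z'}\frac{dy}{2g(y,y)}\right],\tag{13}$$

and likewise for $g[V]$.

Functions are measured in the norm $\|\psi\|_+^2=\int(|\psi|^2+|\psi'|^2)$ and potentials in the dual norm $\|\cdot\|_-$. The pairing is denoted by $(\cdot,\cdot)$. We call $X$ a *surface term* if $e^{\tilde z/2}X$ has norm $O(1)$. Our reference operator is $A=-\partial_z^2+V_r$ with $V_r=1+\delta_0+\delta_L$, for which $A^{-1}(z,z')=e^{-|z-z'|}/2$. The method of images shows that $g_q[V_r](z,z)-1/2\chi_q$ is nonnegative and, with its derivative, $O(e^{-2\tilde z})$. In particular $h[V_r]\ge1$.

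Consider first the stationary solution. As in Refs. [2,3] we use the optical depth $\tau=z_0+\int_0^zw_0$. Put $\Lambda=\tau(L)+z_0$ and $x=\tau-\Lambda/2$. Then $C_q$ is the Dirichlet Green's function of $-\partial_x^2+q^2/w_0^2$ on $|x|<\Lambda/2$, with $w_0=\infty$ on the two end intervals of length $z_0$. In particular $C_0=\tau_<(\Lambda-\tau_>)/\Lambda$.

We bound $w_0$ by a sliding argument [14], using the profiles $w^{(a)}=\max(a-x^2/a,0)$ with $a\le\Lambda/2$. The substitution $x=a\tanh y$ shows that the Green's function of this profile on $|x|<a$ has diagonal $w^{(a)}/2\chi_q$, whose average is $w^{(a)}$. Therefore $w_0\ge w^{(a)}$ implies $w_0\ge1+w^{(a)}\ge w^{(a+1/2)}$. The inequality holds for $a\le1$, so it holds up to $a=\Lambda/2$, where it reads $g(z,z)\le1/2$.

Equation (13) then gives $g(z,z')\le e^{-|z-z'|}/2$. Hence $H_0\ge1$ and $\varphi_0=g(m_0/\varphi_0)\lesssim e^{-\tilde z}$. Since $\varphi_0'/\varphi_0$ and $w_0(0)$ are bounded, we also have $H_0\asymp A$ as quadratic forms.

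To control $V_0$ we use pointwise products of kernels, denoted by $\circ$. The resolvent identity gives

$$h[V]-h[V']=\langle g_q[V]\circ g_q[V']\rangle(V'-V).$$

By Schur's theorem, $\circ$ preserves inequalities between positive kernels. Also

$$A^{-1}\circ A^{-1}=(-\partial_z^2+4+2\delta_0+2\delta_L)^{-1}\asymp A^{-1}.$$

Any operator bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$ is a combination of four positive ones. The $\circ$ product of two such operators is therefore bounded, by a constant times the product of their norms.

For $V,V'\in\{V_r,V_0\}$, the operator $K'=\langle g_q[V]\circ g_q[V']\rangle$ satisfies

$$\|e^{\beta\tilde z}K'Y\|_+\asymp\|e^{\beta\tilde z}Y\|_-,\qquad\beta=0,\ 1/2.\tag{14}$$

To see this, put the weight on the first factor, in the manner of Combes and Thomas [15]. The symmetric part of $e^{\beta\tilde z}He^{-\beta\tilde z}$ is $H-\beta^2\asymp A$. The weighted factor is thus bounded, and its symmetric part is $\gtrsim A^{-1}$. By Schur's theorem the same holds for the weighted $K'$, which proves Eq. (14).

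The function $h[V_r]-h[V_0]=h[V_r]-1+d_0$ is a surface term. By Eq. (14), so is $V_0-V_r$, and then so is $g_q[V_0](z,z)-1/2\chi_q$. Equation (13) now yields

$$g(z,z')\asymp e^{-|z-z'|},\qquad\varphi_0\asymp e^{-\tilde z},\qquad d_c\asymp T_0\asymp e^{-L}.\tag{15}$$

At nonzero frequency, for $|s|\le1$ in the sector, we have

$$|\varphi(z,s)|\asymp e^{-\tilde z}+|s|^{1/2}.\tag{16}$$

By Eq. (11) it suffices to prove this for $s>0$. For a large constant $a$, the function $\bar\varphi=a(e^{-z}+e^{z-L}+\sqrt s)$ obeys $A\bar\varphi\ge m/\bar\varphi$. Its potential is then at most $V_r$, so $h\ge1$ and $\bar\varphi^{-2}\le{\cal S}[\bar\varphi^{-2}]$. The comparison rule gives $\varphi\le\bar\varphi$. For the lower bound, $\varphi\ge\varphi_0$ by monotonicity. In addition, the inequality $u(z)^2\le(2/a)\int u^2+2a\int u'^2$ gives $C_q(z,z)\le2/(as)+2a\max w$. Choosing $a=1/[4(\chi+1)]$ in Eq. (9) yields $w\lesssim1/s$.

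We can now expand in $Y=V-V_0$ while keeping $\varphi$ nonperturbative. Let $|s|\lesssim1/L$, and define

$$l=\min(L,\ln|s|^{-1}),\qquad\epsilon=|s|(L^{1/2}+l^{3/2})\lesssim|s|^{1/2}.$$

Put ${\cal H}=H_0+m_0/d_0$ and ${\cal G}={\cal H}^{-1}$. The kernel of ${\cal G}$ is that of $g$ with $z_0$ replaced by $z_0/2$ at fixed $d_0$. Its explicit form gives ${\cal G}+|\partial_z{\cal G}|\lesssim e^{-|z-z'|}$. Define

$$p={\cal G}(s/\varphi),\qquad f=2\varphi_0p+p^2,\qquad B=2\varphi_0{\cal G}\varphi_0\ge0.\tag{17}$$

Equation (16) gives $|p|+|p'|\lesssim|s|^{1/2}$ and $\varphi_0(|p|+|p'|)\lesssim\min(|s|l,\,|s|^{1/2}e^{-\tilde z})$. Hence $|p(0)|+\|f\|_+\lesssim\epsilon$.

Write $\eta=\varphi-\varphi_0=p+\eta_1$. The first of Eqs. (12) is exactly

$$\eta_1=-{\cal G}(Y\varphi_0)-{\cal G}(Y\eta)+{\cal G}(m_0\eta^2/\varphi d_0).$$

As long as $\|Y\|_-$ and $|\eta(0)|$ are below a small constant, it implies $\|\eta_1\|_+\lesssim\epsilon_Y\equiv\|Y\|_-+\epsilon$. Thus, in the norm $\|\cdot\|_+$,

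$$\begin{aligned}\varphi^2-d_0&=f-BY+O\big(\epsilon_Y(|s|^{1/2}+\epsilon_Y)\big),\\ h[V_0]-h[V]&=KY+O(\|Y\|_-^2),\end{aligned}\tag{18}$$

where $K=\langle g_q[V_0]\circ g_q[V_0]\rangle$. Self-consistency equates the two left-hand sides. The operator $M=K+B\gtrsim A^{-1}$ has a uniformly bounded inverse, so

$$\|Y\|_-+\|\eta_1\|_+\lesssim\epsilon,\qquad Y=M^{-1}f+O(|s|^{1/2}\epsilon).\tag{19}$$

The smallness assumed above holds at $s=0$. Since $\epsilon\lesssim L^{-1/2}$, it persists by continuity along each ray of the sector.

The transmission is $\hat T=g[V](L,\ell)/[z_0\varphi(L)\varphi(\ell)]$. By Eq. (13), $\ln\{g[V](z,z')/g(z,z')\}$ is analytic in $Y$ in a ball of fixed radius, and is $O(L^{1/2}\|Y\|_-)$ there. By Cauchy's estimate, its nonlinear part is $O(L^{1/2}\|Y\|_-^2)$. For the points $(L,\ell)$ its linear part is $-(Y,\mu_1)$, where $\mu_1(z)=g(L,z)g(z,\ell)/g(L,\ell)$. This function equals $g(z,z)$ for $z\ge\ell$, so $\mu_1-1/2$ is a surface term. By Eq. (18), the factors $\varphi(\ell)$ and $\varphi(L)$ add multiples of $K\delta_\ell$ and $K\delta_L$, which are also surface terms. Calling the sum $\mu$ and setting $\nu=M^{-1}\mu$, we obtain

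$$\ln(\hat T/T_0)=-(\nu,f)+O\big((L|s|)^{1/2}\epsilon\big).\tag{20}$$

The weight $\nu$ equals $\chi$ up to a surface term. Indeed, integration over $q^2$ gives

$$(K1)(z)=\tfrac\lambda2\{g(z,z)-g_Q[V_0](z,z)\},$$

which is $1/2\chi$ plus a surface term. Hence $M(\nu-\chi)$ is a surface term, and $\|\nu-\chi\|_-\lesssim1$. Then $B(\nu-\chi)$ is a surface term, therefore so is $K(\nu-\chi)$, and Eq. (14) applies.

To pass to the time domain, take $t$ in the window of Eq. (3). Put $s=\sigma/t$ with $|\sigma|\ge1/2$, and $z_t=\frac12\ln t\le L/2+O(1)$. Let $\Delta$ denote the value at $s$ minus the value at $1/t$. Let $O^*$ denote a bound that holds up to a fixed power of $1+|\sigma|$. For instance, $\epsilon=O^*(t^{-3/4})$. Introduce

$$n=\varphi_0/\varphi,\qquad N(s)=\int_0^{L/2}n\,dz.$$

Equations (16) and (19) give $|n|\lesssim\min(1,e^{-\tilde z}|s|^{-1/2})$ and $|1-n|\lesssim|s|^{1/2}e^{\tilde z}$. Therefore

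$$\Delta n=O^*\big(e^{-|\tilde z-z_t|}\big).\tag{21}$$

There are three contributions to $(\nu,f)$. The first comes from $2\varphi_0p$. For $z\le L/2$, the explicit kernel gives

$$\frac{{\cal G}\varphi_0}{\varphi_0}=\int_0^{L/2}\left[\tau(\min(z,z'))-\frac{z_0}2\right]d_0(z')\,dz'=\frac z2+O(1),$$

because $d_0\tau=g(z,z)+d_0\tau^2/\Lambda=1/2+O(e^{-z/2}+e^{2z-L})$. Thus

$$\int_0^L2\varphi_0p\,dz=2s\int_0^{L/2}[z+O(1)]\,n\,dz,\tag{22}$$

where the $O(1)$ term is independent of $s$. By Eq. (21), $\Delta\int2\varphi_0p/s=\ln t\;\Delta N+O^*(1)$. This is the source of the logarithm in Eq. (3).

The second contribution is $\int p^2/s=L-2z_t+O^*(1)$. For $\tilde z<z_t$, Eqs. (16) and (17) give $|p^2/s|\lesssim|s|^{1/2}e^{\tilde z}$, whose integral is $O^*(1)$. For $\tilde z>z_t$, put $\zeta=p/\sqrt s-{\cal G}1$, and note that ${\cal G}1-1=-{\cal G}({\cal H}1-1)$ is a surface term. Then

$$({\cal H}+\sqrt s/\varphi)\,\zeta=-n-\eta_1/\varphi-(\sqrt s/\varphi)({\cal G}1-1).$$

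Since ${\rm Re}(\sqrt s/\varphi)\ge0$, Kato's inequality [16] bounds $|\zeta|$ by ${\cal G}$ applied to the modulus of the right-hand side. Hence $\int_{\tilde z>z_t}|\zeta|\lesssim1+L^{1/2}\epsilon|s|^{-1/2}=O^*(1)$, as required.

The third contribution comes from the surface term $\nu-\chi$. The kernel $\varphi_0(z){\cal G}(z,z')/\varphi_0(z')$ and its $z$ derivative are bounded. By Eq. (21), $\Delta(f/s)$ and its derivative are then $O^*(1)$, and so is $(\nu-\chi,\Delta(f/s))$.

Finally, $|(\nu,f)|\lesssim|s|(L+l^2)$, which is bounded and is $O^*(t^{-1/2})$. Exponentiating Eq. (20) gives

$$\hat T(s)/T_0=1-c_ts-\chi\ln t\;s\,\Delta N+O^*(1/t),\tag{23}$$

with $c_t=O(L^2)$ independent of $\sigma$. Equation (8) follows from Eqs. (20) and (22) by letting $s\to0$ at fixed $L$. In that limit $n\to1$, $p^2/s\to0$, and the surface term contributes $O(L)$.

For the reflection we use flux conservation, $1-\hat R-\hat T=s\int C_0(z,\ell)\,dz$. By Eqs. (13) and (19), $C_0(z,\ell)$ equals its stationary value times $n(z)[1+O(L^{1/2}\epsilon)]$. For $z\le L/2$, the stationary values at $z$ and $L-z$ add up to $\tau(\min(z,\ell))$, and $\tau(\ell)=\ell_e$. Hence

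$$\hat R+\hat T=1-c_t's-\ell_e\,s\,\Delta N+O^*(t^{-3/2}\ln t),\tag{24}$$

with $c_t'=O(L)$ independent of $\sigma$.

Choose ${\cal C}$ to be the rays $\arg s=\pm3\pi/4$ joined by the arc $|s|=1/t$. The parts with $|s|>3/(\delta L)$ contribute less than any power of $1/t$, because $|\hat T|/T_0\lesssim e^L$ and $t\ge\delta L^2$. Terms affine in $s$ integrate to zero. Therefore

$$\begin{gathered}t^2T(t)/T_0=\chi\,r\ln t+O(1),\qquad t^2R(t)=\ell_e\,r+o(1),\\ r=-\int_{\cal C}\frac{d\sigma}{2\pi i}\,e^\sigma\sigma\,\Delta N.\end{gathered}\tag{25}$$

It remains to find the limit of $\Delta N$. By Eq. (21) and Vitali's theorem, it suffices to do so for $\sigma>0$. We may pass to a subsequence along which $td_c\to\theta\ge0$.

The functions $\sqrt t\,\varphi(z_t+y)$ and $\sqrt t\,\varphi_0(z_t+y)$ are locally bounded above and below, and their derivatives are locally bounded in $L^2$. Their difference is uniformly bounded. Near $z_t$ the potential tends to $1$ in the norm $\|\cdot\|_-$. Any limits $\Phi$ and $\Phi_0$ therefore solve, on the whole line,

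$$\Phi''=\Phi-\sigma/\Phi,\qquad\Phi_0''=\Phi_0,\qquad\Phi-\Phi_0\ \text{bounded}.\tag{26}$$

For a given $\Phi_0$ the positive solution is unique. Indeed, the difference $v$ of two solutions is bounded and obeys $v''=(1+\sigma/\Phi_1\Phi_2)v$, so it vanishes.

If $\theta=0$, Eq. (15) forces $\Phi_0\propto e^{-y}$. Uniqueness then gives $\Phi(y;\sigma)=\sqrt\sigma\,\Phi(y+\frac12\ln\sigma;1)$. The front $\Phi_0/\Phi$, which falls from $1$ to $0$, is merely translated when $\sigma$ changes. Hence $\Delta N\to-\frac12\ln\sigma$ and $r\to1/2$.

If $\theta>0$, we measure $y$ from the center of the slab and rescale by $d_c$ instead of $1/t$. Equation (26) then holds with $\Phi_0=\cosh y$ and with $\sigma$ standing for $s/d_c$. Let $\Psi_\gamma$ solve $\Psi''=\Psi-\gamma/\Psi$ with $\Psi(0)=1$ and $\Psi'(0)=0$. Its first integral is $\Psi'^2=\Psi^2-1-\gamma\ln\Psi^2$. Setting $\Psi=\cosh u$ gives $dy=du/\sqrt{1-\gamma\kappa(u)}$, so $\Psi_\gamma/\cosh y\to e^{-J(\gamma)/2}$ at infinity. The required solution is therefore $\Phi=e^{J/2}\Psi_\gamma$, with $\sigma=\gamma e^J$. As $\gamma$ runs from $0$ to $1$, $\sigma$ covers the positive axis.

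This solution obeys $\Phi^2-\Phi'^2=E+\sigma\ln\Phi^2$, with $E$ given by Eq. (6). Integrating Eq. (26) against $\cosh y$ gives

$$\sigma\int_0^y\frac{\cosh y'}{\Phi}\,dy'=(\Phi-\Phi')\cosh y-\Phi e^{-y}.$$

For large $y$ the right-hand side is $[E-1+\sigma(2y-\ln4)]/2+o(1)$. By dominated convergence,

$$N(\sigma d_c)-\frac L2\;\longrightarrow\;\frac{E(\sigma)-1-\sigma\ln4}{2\sigma}.\tag{27}$$

Vitali's theorem continues $E$ to the cut plane, and Eq. (25) gives $r\to F(\theta)/2$. A diagonal sequence with $\theta\to0$ shows that $F(0^+)=1$. This proves Eqs. (3) and (4).

The leakage threshold comes from a turning point of $\sigma(\gamma)$ at negative $\gamma=-x$. We have $d\sigma/d\gamma=e^J[1-I(x)]$, where $I=\int_0^\infty x\kappa(1+x\kappa)^{-3/2}du$. The function $\kappa$ decreases from $1$ to $0$. Its logarithmic rate

$$\omega=-\kappa'/\kappa=2\coth u-\tanh u/\ln\cosh u$$

is smaller than $2$, because $2\ln\cosh u\le\sinh^2u$. Taking $\kappa$ as the integration variable gives

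$$\frac{(1+x)^{3/2}}{x}\,[I(x)-1]=\int_0^\infty\left(\frac{1+x}{1+x\kappa}\right)^{3/2}\left(\frac{\mathbf 1_{\kappa<1}}{\omega}-\frac12\right)d\kappa.\tag{28}$$

The $x$ derivative of the first factor has the sign of $1-\kappa$, and so does the second factor. Expression (28) thus has a strictly positive derivative. It tends to $-\infty$ as $x\to0$. It tends to $+\infty$ as $x\to\infty$, since $2-\omega\sim1/u$ at large $u$. Consequently $d\sigma/d\gamma$ has exactly one negative zero $\gamma^*$. This zero is simple, and $\sigma(\gamma^*)=-c^*$. At this point $dE/d\gamma=e^JJ'(\gamma^*)(1-\gamma^*)>0$.

To transfer this turning point to a finite slab, we construct exact solutions labeled by $\gamma$ in a thin complex neighborhood of $[\gamma^*,0]$. Given an even $Y$ with $\|Y\|_-\le e^{-3L/4}$, set $\varphi=\sqrt b\,\varphi_0\rho$ and $s=\gamma b\,d_c$. Write $Y=Y_1-Y_2'$ with $Y_1,Y_2\in L^2$, and put $j=d_0(\rho'+Y_2\rho)$. The equation $H\varphi=m/\varphi$ becomes the initial value problem

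$$-(d_0\rho')'+Yd_0\rho=\gamma d_c/\rho,\qquad\rho(L/2)=1,\quad j(L/2)=0.$$

The boundary condition fixes $b$ through $1/b=\rho(0)[\rho(0)-z_0j(0)]$.

For $Y=0$ this problem is the Volterra equation

$$\rho(z)=1-\gamma\int_z^{L/2}d_c\,[\tau(z')-\tau(z)]\,\frac{dz'}{\rho(z')}.$$

Its kernel is $O(e^{2z'-L})$ and converges to $\tanh y-\tanh y'$, where $y=L/2-z$ and $y'=L/2-z'$. In the first-order system for $(\rho,j/d_0)$, the coefficients involving $Y$ have $L^1$ norm $O(L^{1/2}e^{-3L/4})$. Gronwall's inequality therefore gives, uniformly,

$$\rho\to\Psi_\gamma(y)/\cosh y,\qquad j(0)\to0,\qquad b\to e^{J(\gamma)}.$$

The limit of $\rho$ is at least $1$ for real $\gamma\le0$, so $\rho$ stays away from zero in a thin neighborhood.

Thus Eq. (16) holds and $\eta(0)\to0$. Only these facts were needed for Eq. (18). It shows that the analytic map

$$Y\mapsto Y+M^{-1}\big(\varphi^2+h[V_0+Y]-1\big)$$

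sends the ball of radius $e^{-3L/4}$ into a ball of radius $o(e^{-3L/4})$. By Cauchy's estimate it is a contraction on the ball of half the radius. Its fixed point solves Eqs. (12), is analytic in $\gamma$, and is real for real $\gamma$. For small $\gamma>0$ it coincides with the unique positive solution, so it is the analytic continuation of that solution.

We now apply Eqs. (20) and (22), comparing $s$ with $s=0$. Both $1-n$ and $p^2/s$ are $O(e^{\tilde z-L/2})$, and Eq. (27) extends analytically in $\gamma$. Uniformly in $\gamma$, we find

$$\frac s{d_c}=\sigma(\gamma)+o(1),\qquad\frac{\hat T}{T_0}=1-c_Ls-\frac{\chi Ld_c}2\,[E-1+o(1)],\tag{29}$$

where $c_L$ does not depend on $\gamma$. Uniform convergence of analytic functions carries over to their derivatives. For large $L$, therefore, $ds/d\gamma$ has a simple real zero $\gamma_L\to\gamma^*$, is positive on $(\gamma_L,0]$, and $d\hat T/d\gamma<0$ at $\gamma_L$.

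Hence $\hat T$ is analytic along $(-\alpha^*,0]$, where $\alpha^*=-s(\gamma_L)$ obeys Eq. (7). Near the end of this interval,

$$\hat T(s)=\hat T(-\alpha^*)-a_L\sqrt{s+\alpha^*}+O(s+\alpha^*),\qquad a_L>0.$$

This gives the square-root edge of $P_T$. The contour can be pushed into ${\rm Re}\,s<-\alpha^*$, except for a small loop around the branch point. The loop gives $T(t)\sim a_Le^{-\alpha^*t}/(2\sqrt\pi\,t^{3/2})$, which completes the proof.

The same estimates give a check on the distribution of decay rates. The flux escaping from a source at depth $z$ is $n(z)[1+O(L^{1/2}\epsilon)]$, and its average over $z$ is $2N/L$ to the same accuracy. In physical units, the survival probability therefore decreases at the rate $\xi/(Lt)$ for $L^2/D_B\lesssim t\ll1/\alpha_c$. This agrees, including the prefactor, with the distribution $P(\Gamma)=\xi/(L\Gamma)$ reported in Ref. [7].

All of these results concern the self-consistent equations (1) and (2), not the microscopic wave equation. In waveguides the theory is known to underestimate the contribution of long-lived resonances [17], and real slabs may depart from Eq. (3) for the same reason. Equation (8) makes this question concrete. Freezing ${\cal D}$ at its stationary value gives a normalized delay that grows exponentially with $L$ [11]. The full frequency dependence cancels that growth and leaves a delay proportional to $L^2$.

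In summary, the self-consistent theory of a thick localized slab can be solved asymptotically from the diffusion time to the leakage threshold. The transmission decays as $\ln t/t^2$ and the reflection as $1/t^2$, with explicit amplitudes and a common cutoff function. The threshold is a universal multiple of ${\cal D}(L/2,0)/\xi^2$, and the edge exponent is exactly $1/2$.

---

[1] D. Vollhardt and P. Wölfle, Phys. Rev. B **22**, 4666 (1980).

[2] B. A. van Tiggelen, A. Lagendijk, and D. S. Wiersma, Phys. Rev. Lett. **84**, 4333 (2000).

[3] S. E. Skipetrov and B. A. van Tiggelen, Phys. Rev. Lett. **92**, 113901 (2004).

[4] N. Cherroret and S. E. Skipetrov, Phys. Rev. E **77**, 046608 (2008); C. Tian, Phys. Rev. B **77**, 064205 (2008).

[5] H. Hu *et al.*, Nature Phys. **4**, 945 (2008); L. A. Cobus *et al.*, Phys. Rev. B **98**, 214201 (2018).

[6] A. Goïcoechea *et al.*, arXiv:2606.04897 (2026).

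[7] S. E. Skipetrov and B. A. van Tiggelen, Phys. Rev. Lett. **96**, 043902 (2006); cond-mat/0508726.

[8] B. White *et al.*, Phys. Rev. Lett. **59**, 1918 (1987); M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. **85**, 3388 (2000).

[9] S. E. Skipetrov and A. Sinha, arXiv:1709.06828 (2017).

[10] N. Cherroret, S. E. Skipetrov, and B. A. van Tiggelen, Phys. Rev. E **82**, 056603 (2010).

[11] B. A. van Tiggelen, S. E. Skipetrov, and J. H. Page, arXiv:1609.01556 (2016).

[12] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations* (Noordhoff, Groningen, 1964).

[13] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012).

[14] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] T. Kato, Israel J. Math. **13**, 135 (1972).

[17] Z. Q. Zhang *et al.*, Phys. Rev. B **79**, 144203 (2009); C. Tian, S. K. Cheung, and Z. Q. Zhang, Phys. Rev. Lett. **105**, 263905 (2010).
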